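# A short proof of linearized stability for periodic solutions of hysteresis-delay equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich and Ron proved that the stability of a periodic solution of a delay equation with relay hysteresis is decided by the spectral radius of a formal linearization of its non-differentiable Poincaré map. Their proof differentiates a threefold composition of hit maps in a fractional Sobolev space. We give a short proof based on the fact that translating a function by $h$ moves it in $L^1$ by at most $h$ times its variation. The proof also removes one of their two restrictions on the Sobolev exponents, and applies in $L^p$, in $BV$ and in the supremum norm.

## 1. Setting and results

Consider
$$u'(t)=k\,\mathcal H(Mu)(t)-Bu(t)+Au(t-2T),\qquad t>0. \tag{1}$$
Here $k\in\mathbb R^N$, $A,B\in\mathbb R^{N\times N}$, and $M$ is a nonzero linear functional on $\mathbb R^N$. The relay $\mathcal H$ has thresholds $\alpha<\beta$. It starts at $+1$ if $Mu(0)<\beta$, and at $-1$ otherwise. It switches to $-1$ when $Mu$ reaches $\beta$, and to $+1$ when $Mu$ reaches $\alpha$.

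A *state* is an integrable function $\xi:[-2T,0]\to\mathbb R^N$. Two states are identified if they agree almost everywhere and at $0$. For a function $f$ we write $f_t$ for the state $\theta\mapsto f(t+\theta)$.

Every initial state $u_0$ determines a unique global solution. Indeed, on a bounded time interval the method of steps bounds $|u'|$ by an integrable function independent of the relay signal, so switching times cannot accumulate.

We make the same assumption as Gurevich and Ron [GR, Assumption 3.10].

**(H)** Equation (1) has a $2T$-periodic solution $q$ with $Mq(0)=\alpha$, whose switching times in $(0,2T]$ are exactly $T$ and $2T$. Moreover, $Mq'(T-)\ne0$ and $q'(t+T)=-q'(t)$.

Between switches $q'=\pm k+(A-B)q$, so $q$ is analytic on $[0,T]$ and on $[T,2T]$.

### The Poincaré map and its formal linearization

For a space $Z$ of states, put $Z_0=\{\xi\in Z: M\xi(0)=0\}$. For small $\xi\in Z_0$, let $q_0+P\xi$ be the state at the second switching time of the solution starting from $q_0+\xi$. Thus $P$ is the Poincaré map, with its fixed point moved to $0$.

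Given $\xi$, let $w$ solve $w'(t)=-Bw(t)+Aw(t-2T)$ with $w_0=\xi$. Explicitly,
$$w(t)=e^{-Bt}\xi(0)+\int_0^te^{-B(t-\theta)}A\,\xi(\theta-2T)\,d\theta,\qquad 0\le t\le 2T. \tag{2}$$
Let $v$ be the state $q'_T$, with $v(0)=q'(T-)$. Define
$$Q\eta=\eta-\frac{M\eta(0)}{Mv(0)}\,v,\qquad L\xi=Qw_T. \tag{3}$$
Substituting (2) into (3) gives the formula in [GR, Lemma 5.7]. The operator $\mathbf L_\Pi$ of [GR] is $L$ restricted to $Z_0$, with one coordinate of $\xi(0)$ eliminated by the constraint $M\xi(0)=0$.

### What was known

Put $J=(-T-\sigma,0)$, where $0<\sigma\le T/3$. Let $Z^{s,p}$ be the space of states with norm
$$|\xi(0)|+\|\xi\|_{L^p(-2T,0)}+[\xi],\qquad [\xi]^p=\iint_{J\times J}\frac{|\xi(t)-\xi(t')|^p}{|t-t'|^{1+sp}}\,dt\,dt' .$$
This is the phase space $\mathbb B^s_p\times\mathbb R^N$ of [GR]. Their main theorem [GR, Theorems 5.13 and 4.11] assumes
$$0<s<1,\qquad 1<p<\min\{1/s,\ 1/(1-s)\},$$
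which forces $p<2$. It states that the fixed point of $P$ and the orbit of $q$ are asymptotically stable in $Z^{s,p}$ if the spectral radius of $\mathbf L_\Pi$ is less than $1$, and unstable if it exceeds $1$.

To my knowledge, theirs is the only proof in the literature. Its core is the Fréchet differentiability in $Z^{s,p}$ of a composition of three hit maps, that is, maps from one switch to the next [GR, Theorem 5.14]. This requires an expansion of the hitting time and a long series of fractional estimates on subintervals determined by three perturbed switching times.

Relay systems without delay [Å], or with the delay inside the relay [S], lead to finite-dimensional return maps. Those results do not cover (1).

### What is new

We work with two Banach spaces of states, $X$ and $Y$, with norms
$$\|\xi\|_X=|\xi(0)|+\|\xi\|_{L^1(-2T,0)},\qquad \|\xi\|_Y=|\xi(0)|+\operatorname{Var}_{[-2T,0]}\xi .$$
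The variation of a state always means the infimum over its representatives.

Let $\bar\xi$ equal $\xi$ on $[-2T,0)$ and zero on $[0,2T]$. Call a Banach space $Z$ *admissible* if $Y\subset Z\subset X$ with continuous inclusions and
$$\|\bar\xi_t\|_Z\le C\|\xi\|_Z\qquad(0\le t\le2T).$$
Clearly $X$, $Y$ and $L^p\times\mathbb R^N$ for $1\le p\le\infty$ are admissible. By Lemma 1 below, so is $Z^{s,p}$ for all $1<p<\infty$ and $0<s<1/p$.

**Theorem.** *Assume (H) and let $Z$ be admissible. Then $L$ is bounded on $Z_0$, and its spectral radius $r$ does not depend on $Z$.*

1. *If $r<1$ and $r^2<b<1$, then $\|P^n\xi\|_Z\le Cb^n\|\xi\|_Z$ for all small $\xi\in Z_0$ and all $n\geq0$. In particular, the fixed point is asymptotically stable.*
2. *If $r>1$, the fixed point is unstable, even under smooth perturbations.*
3. *The solution $q$ is orbitally stable in $Z$ if and only if the fixed point is stable. The same holds for asymptotic stability.*

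The case $Z=Z^{s,p}$ contains the theorem of Gurevich and Ron, without the restriction $p<1/(1-s)$. The case $Z=L^\infty\times\mathbb R^N$ gives the criterion in the classical phase space $C[-2T,0]$, because continuous states stay continuous. Their method does not reach that space [GR, Remark 2.1].

The proof bypasses differentiability in $Z$. After two returns, a perturbation that is small in $X$ is small in $Y$. On such perturbations, $P$ differs from $L^2$ by a small relative error in $X$. The textbook arguments with adapted norms and a Chetaev function then apply.

Estimating a remainder in a weak norm on more regular data is a familiar device for state-dependent delays; see [MNP, CH]. The projection in (3) is classical for relay systems without delay [Å]. We use no result of [GR].

## 2. Three estimates

Constants $C$ may depend on the equation, on $q$ and on $Z$, but not on the perturbation.

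If $f$ has bounded variation on $[t_1,t_2]$ and $0\le h\le t_2-t_1$, then
$$\int_{t_1}^{t_2-h}|f(t+h)-f(t)|\,dt\le h\operatorname{Var}_{[t_1,t_2]}f. \tag{4}$$
To see this, bound the integrand by $V(t+h)-V(t)$, where $V(t)=\operatorname{Var}_{[t_1,t]}f$, and integrate.

The next lemma is the only place where fractional spaces enter the proof.

**Lemma 1.** *If $1<p<\infty$ and $0<s<1/p$, then $Z^{s,p}$ is admissible.*

*Proof.* Hölder's inequality gives $Z^{s,p}\subset X$. If $\xi$ has variation $V$, then (4) gives
$$[\xi]^p\le2\int_0^{2T}h^{-1-sp}\,V^{p-1}\,hV\,dh=CV^p,$$
so $Y\subset Z^{s,p}$. Finally, for $0<s<1/p$, extension by zero is bounded from $W^{s,p}(J)$ to $W^{s,p}(\mathbb R)$ [G, Corollary 1.4.4.5]. On $J$, the state $\bar\xi_t$ is a translate of this extension of $\xi|_J$. ∎

Let $g$ be the solution on $[-2T,2T]$ with $g_0=q_0$ and with the relay frozen at $+1$. Then $g=q$ on $[-2T,T]$, and $g'_T=v$.

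**Lemma 2.** *For $t,t'\in[0,2T]$ and every admissible $Z$,*
$$\sup_{[0,2T]}|w|+\operatorname{Var}_{[0,2T]}w\le C\|\xi\|_X,\qquad \|w_t\|_Z\le C\|\xi\|_Z, \tag{5}$$
$$\|g_t-g_{t'}\|_Y\le C|t-t'|, \tag{6}$$
$$\|w_t-w_T\|_X\le C|t-T|\,\|\xi\|_Y,\qquad \|g_t-g_T-(t-T)v\|_X\le C|t-T|^2. \tag{7}$$

*Proof.* Formula (2) bounds $\sup_{[0,2T]}|w|$, and the equation for $w$ then bounds $\int_0^{2T}|w'|$. This is the first part of (5). It implies $\|w_t-\bar\xi_t\|_Y\le C\|\xi\|_X$, so the second part follows from admissibility.

Suppose $f$ has variation at most $\Lambda$ on $[-2T,2T]$ and is $\Lambda$-Lipschitz on $[0,2T]$. Then (4) gives
$$\|f_t-f_{t'}\|_X\le2\Lambda|t-t'|.$$
This applies to $f=w$ with $\Lambda=C\|\xi\|_Y$, by (5) and the equation for $w$. That proves the first part of (7).

It also applies to $f=g'$. Indeed, $g'$ is piecewise analytic on $[-2T,0]$, and on $[0,2T]$ it equals the Lipschitz function $k-Bg+Aq$. Hence
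$$\|g'_t-g'_{t'}\|_X\le C|t-t'|.$$
This gives (6), since $g$ is Lipschitz and $\operatorname{Var}(g_t-g_{t'})=\|g'_t-g'_{t'}\|_{L^1}$. It also gives the second part of (7), since $g_t-g_T-(t-T)v=\int_T^t(g'_{t'}-g'_T)\,dt'$. ∎

**Lemma 3.** *Let $u$ solve (1) with $u_0=q_{t_0}+\xi$, where $t_0\in[0,T]$ and $Mu(0)<\beta$. If $\|\xi\|_X$ is small, uniformly in $t_0$, then the first switch occurs at a time $T-t_0+\tau$ with*
$$|\tau|\le C\|\xi\|_X\le T/2 .$$
*Up to that time, $u_t=g_{t_0+t}+w_t$.*

*Proof.* The last claim is linearity. By (H), the quotient $(Mg(t)-\beta)/(t-T)$ is positive on $[0,T)$ and extends continuously to $t=T$ with a nonzero value. So it is at least some $c>0$ on an interval $[0,T']$ with $T'>T$.

Put $\varepsilon=c^{-1}\sup_{[0,2T]}|Mw|\le C\|\xi\|_X$. The continuous function $M(g(t_0+t)+w(t))-\beta$ is negative at $t=0$ and whenever $t_0+t<T-\varepsilon$. It is nonnegative when $t_0+t=T+\varepsilon$. So it has a first zero, and $|\tau|\le\varepsilon$. ∎

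Take $t_0=0$ and $\xi\in X_0$. The state at the first switch is $q_T+F_+\xi$, where
$$F_+\xi=w_{T+\tau}+(g_{T+\tau}-g_T)\in X_0. \tag{8}$$

The second half-period is the same problem with $(q,k,M,\alpha,\beta)$ replaced by $(q(T+\cdot),-k,-M,-\beta,-\alpha)$. It defines a map $F_-$ in the same way, and $P=F_-\circ F_+$. By (H), this replacement changes $v$ to $-v$, so it leaves $Q$ and $L$ unchanged. Every estimate below for $F_+$ therefore holds for $F_-$ with the same $L$.

Put $K=L^2$.

**Proposition 4.** *Let $Z$ be admissible. For $\xi\in X_0$ with $\|\xi\|_X$ small,*

- **(a)** $\|P\xi\|_Z+\|L\xi\|_Z\le C\|\xi\|_Z$ *if $\xi\in Z$;*
- **(b)** $\|P^2\xi\|_Y+\|K\xi\|_Y\le C\|\xi\|_X$;
- **(c)** $\|P\xi-K\xi\|_X\le C\|\xi\|_Y\|\xi\|_X$ *if $\xi\in Y$.*

*Proof.* Both $F_\pm\xi$ and $L\xi$ have the form
$$w_t+\rho,\qquad\|\rho\|_Y\le C\|\xi\|_X. \tag{9}$$
For $F_\pm$ this holds with $t=T+\tau\ge T/2$, by (8), (6) and Lemma 3. For $L$ it holds with $t=T$, by (3) and (5), because $v\in Y$.

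(a) By (9) and (5), $\|F_\pm\xi\|_Z+\|L\xi\|_Z\le C\|\xi\|_Z$. Now compose $F_-$ with $F_+$.

(b) Let $V_\ell$ denote the variation of a state on $[-\min(\ell,2T),0]$. By (9) and (5),
$$V_{\ell+t}(w_t+\rho)\le V_\ell(\xi)+C\|\xi\|_X .$$
So each application of $F_\pm$ lengthens the interval of controlled variation by at least $T/2$, and each application of $L$ lengthens it by $T$. Start from $V_0(\xi)=0$. Four hit maps, or two applications of $L$, give $V_{2T}\le C\|\xi\|_X$. The $X$-norms of all the states involved are bounded as in (a).

(c) Since $QF_+\xi=F_+\xi$ and $Qv=0$, formulas (3) and (8) give the identity
$$F_+\xi-L\xi=Q\big[(w_{T+\tau}-w_T)+(g_{T+\tau}-g_T-\tau v)\big].$$
The projection $Q$ is bounded on $X$. By (7) and Lemma 3,
$$\|F_+\xi-L\xi\|_X\le C\big(|\tau|\,\|\xi\|_Y+\tau^2\big)\le C\|\xi\|_Y\|\xi\|_X,$$
and the same holds for $F_-$. Finally, write
$$P\xi-K\xi=(F_--L)(F_+\xi)+L(F_+\xi-L\xi)$$
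and use the bounds from the proof of (a) in $X$ and in $Y$. ∎

## 3. Stability and instability of the fixed point

By Proposition 4(a), $L$ is bounded on $Z_0$. By (b), $K$ is bounded from $X_0$ to $Y_0\subset Z_0\subset X_0$. Hence the operator norms satisfy
$$\|K^{n+1}\|_{Z_0}\le C\|K^n\|_{X_0},\qquad\|K^{n+1}\|_{X_0}\le C\|K^n\|_{Z_0}.$$
By Gelfand's formula, $K$ has the same spectral radius $r^2$ on $Z_0$ and on $X_0$. Thus $r$ does not depend on $Z$.

By Helly's selection theorem, bounded subsets of $Y$ are precompact in $X$. So $K$ is compact on $X_0$.

Write $z_n=P^n\xi$. Let $\|\cdot\|_*$ be any norm on $X_0$ equivalent to $\|\cdot\|_X$. By (b) and (c), for each $\varepsilon>0$ there is $\delta>0$ such that $z_{n+1}$ is defined and
$$\|z_{n+1}-Kz_n\|_*\le\varepsilon\|z_n\|_* \tag{10}$$
whenever $\|z_n\|_Y\le\delta$, and also whenever $n\ge2$ and $\|z_{n-2}\|_*\le\delta$.

**Proof of part 1.** Choose $a\in(r^2,b)$. The equivalent norm
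$$\|\xi\|_*=\sup_{n\ge0}a^{-n}\|K^n\xi\|_X$$
satisfies $\|K\xi\|_*\le a\|\xi\|_*$. Take $\varepsilon=b-a$ in (10).

If $\|\xi\|_X$ is small, then (a) puts $z_0,z_1,z_2$ in the ball $\|\cdot\|_*\le\delta$. By (10) and induction, the orbit stays in this ball and $\|z_{n+1}\|_*\le b\|z_n\|_*$ for all $n\ge2$. Hence $\|z_n\|_X\le Cb^n\|\xi\|_X$ for all $n$. For $n\ge2$, (b) now gives
$$\|z_n\|_Z\le C\|z_n\|_Y\le C\|z_{n-2}\|_X\le Cb^n\|\xi\|_Z .$$
The case $n=1$ is (a). ∎

**Proof of part 2.** Since $K$ is compact and $r>1$, its spectrum outside the closed unit disc is a nonempty finite set, invariant under conjugation. The Riesz projection gives a real invariant splitting $X_0=X^u\oplus X^c$. Here $K|X^u$ has this finite set as its spectrum, and $K|X^c$ has spectral radius at most $1$.

Choose $1<a<b$ with $b$ smaller than the modulus of every eigenvalue of $K|X^u$. For $\xi=\xi^u+\xi^c$, define the equivalent norm
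$$\|\xi\|_*=\sup_{n\ge0}b^n\|(K|X^u)^{-n}\xi^u\|_X+\sup_{n\ge0}a^{-n}\|K^n\xi^c\|_X .$$
Then $\|K\xi^u\|_*\ge b\|\xi^u\|_*$ and $\|K\xi^c\|_*\le a\|\xi^c\|_*$.

Put $W(\xi)=\|\xi^u\|_*-\|\xi^c\|_*$ and take $\varepsilon=(b-a)/2$. Whenever (10) holds,
$$W(z_{n+1})\ge(b-\varepsilon)\|z_n^u\|_*-(a+\varepsilon)\|z_n^c\|_*=\frac{a+b}2\,W(z_n).$$

Smooth states are dense in $X_0$, so the nonempty open set $\{W>0\}$ contains a smooth state $\zeta$. Let $\xi$ be any sufficiently small positive multiple of $\zeta$. By (a) in $Y$, we have $\|z_0\|_Y,\|z_1\|_Y\le\delta$.

If the orbit stayed in the ball $\|\cdot\|_*\le\delta$, then (10) would hold for all $n\ge0$. This would give $W(z_n)\to\infty$, contradicting $W(z_n)\le\delta$. So the orbit leaves this ball. Since $\|\cdot\|_*\le C\|\cdot\|_Z$ and $\|\xi\|_Z$ is arbitrarily small, the fixed point is unstable in $Z$. ∎

## 4. Orbital stability

All distances in this section are taken in $Z$. Put
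$$\Gamma_1=\{q_t:0\le t\le T\},\qquad\Gamma_2=\{q_t:T\le t\le2T\},\qquad\Gamma=\Gamma_1\cup\Gamma_2 .$$
These sets are compact by (6). Let $\Delta(u_0)$ be the distance from $u_0$ to $\Gamma_1$ if $Mu(0)<\beta$, and to $\Gamma_2$ otherwise.

The solution $q$ is *orbitally stable* if $\sup_{t\ge0}\operatorname{dist}(u_t,\Gamma)\to0$ as $\Delta(u_0)\to0$. It is *orbitally asymptotically stable* if, in addition, $\operatorname{dist}(u_t,\Gamma)\to0$ as $t\to\infty$ whenever $\Delta(u_0)$ is small. By compactness, this agrees with [GR, Definition 3.13].

**Proof of part 3.** In the situation of Lemma 3, (5) and (6) show that $u_t$ stays within $C\|\xi\|_Z$ of $\Gamma$ until the first switch. At the switch it is within $C\|\xi\|_Z$ of $q_T$. The corresponding statements hold for the other half-period.

So a solution with $\Delta(u_0)$ small reaches, after at most two switches, a state $q_0+z_0$ with $z_0\in Z_0$ and $\|z_0\|_Z\le C\Delta(u_0)$. Until then it stays within $C\Delta(u_0)$ of $\Gamma$. While $z_n=P^nz_0$ is small, the passage from $q_0+z_n$ to $q_0+z_{n+1}$ takes a time between $T$ and $3T$, and stays within $C\|z_n\|_Z$ of $\Gamma$. Hence stability and asymptotic stability pass from the fixed point to the orbit.

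For the converse, note that $Mq$ is analytic and nonconstant on $[0,T]$ and on $[T,2T]$. So $\Gamma$ meets the hyperplane $q_0+Z_0$ in finitely many points. Choose $R>0$ so small that $q_0$ is the only such point within distance $R$ of $q_0$, and that Proposition 4 applies when $\|\xi\|_Z\le R$. For $0<\delta<R$, the closed shell
$$S_\delta=\{q_0+\xi:\ \xi\in Z_0,\ \delta\le\|\xi\|_Z\le R\}$$
then has positive distance from the compact set $\Gamma$.

If $\delta$ is small, (a) shows that $P$ maps the $\delta$-ball into the $R$-ball. So the first iterate $z_n$ to leave the $\delta$-ball would satisfy $q_0+z_n\in S_\delta$. Orbital stability excludes this for small $z_0$, and the fixed point is stable. If also $\operatorname{dist}(u_t,\Gamma)\to0$, then each shell contains $q_0+z_n$ for only finitely many $n$. Hence $z_n\to0$. ∎

This completes the proof of the Theorem.

## 5. Computing the spectral radius

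Gurevich and Ron also reduce the spectral problem to a finite-dimensional one, by solving its Volterra part as an ordinary differential equation [GR, §6]. Applied directly to (3), their idea gives an explicit determinant of order $N+1$. This section is not needed for the Theorem.

**Proposition 5.** *For $\lambda\in\mathbb C\setminus\{0\}$, put*
$$D_\lambda=\lambda^{-2}A-B,\qquad d_\lambda=q'(T-)+\frac{1-\lambda}{\lambda^2}\int_0^Te^{(T-t)D_\lambda}Aq'(t)\,dt .$$
*For every admissible $Z$, the number $\lambda$ lies in the spectrum of $L$ on $Z_0$ if and only if*
$$\det\begin{pmatrix}e^{TD_\lambda}-\lambda I&d_\lambda\\ M&0\end{pmatrix}=0 .$$

*Proof.* By Proposition 4(b), the operator $L^4=K^2$ on $Z_0$ factors through the compact inclusion $Y_0\subset X_0$. The nonzero spectrum of an operator with a compact power consists of eigenvalues [DS, §VII.4].

A complex state $\xi$ with $M\xi(0)=0$ satisfies $L\xi=\lambda\xi$ exactly when $\lambda\xi=w_T+cv$ for some $c\in\mathbb C$. Put $y=\xi(0)$. Using $q'(t-T)=-q'(t)$, these conditions read
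$$\lambda\xi(t-2T)=\xi(t-T)-cq'(t),\qquad\lambda\xi(t-T)=w(t)+cq'(t)\qquad(0<t<T), \tag{11}$$
$$\lambda y=w(T)+cq'(T-),\qquad My=0. \tag{12}$$
By (11), $\lambda^2\xi(t-2T)=w(t)+(1-\lambda)cq'(t)$. So the equation for $w$ on $[0,T]$ becomes
$$w'=D_\lambda w+c\,\frac{1-\lambda}{\lambda^2}\,Aq',\qquad w(0)=y. \tag{13}$$
Solving (13) turns (12) into the statement that $(y,c)$ lies in the kernel of the displayed matrix.

Conversely, any $(y,c)$ in that kernel determines $w$ by (13), and then a state $\xi$ by (11) and $\xi(0)=y$. This state is piecewise smooth, so it lies in $Y_0\subset Z_0$, and it satisfies $L\xi=\lambda\xi$. In this correspondence $\xi=0$ if and only if $(y,c)=0$. ∎

## References

[Å] K. J. Åström, Oscillations in systems with relay feedback, in *Adaptive Control, Filtering, and Signal Processing*, IMA Vol. Math. Appl. 74, Springer, 1995, 1–25.

[CH] K. L. Cooke and W. Huang, On the problem of linearization for state-dependent delay differential equations, *Proc. Amer. Math. Soc.* 124 (1996), 1417–1426.

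[DS] N. Dunford and J. T. Schwartz, *Linear Operators, Part I*, Interscience, 1958.

[G] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[GR] P. Gurevich and E. Ron, Stability of periodic solutions for hysteresis-delay differential equations, arXiv:1710.07444 (2017).

[MNP] J. Mallet-Paret, R. D. Nussbaum and P. Paraskevopoulos, Periodic solutions for functional differential equations with multiple state-dependent time lags, *Topol. Methods Nonlinear Anal.* 3 (1994), 101–162.

[S] J. Sieber, Dynamics of delayed relay systems, *Nonlinearity* 19 (2006), 2489–2527.
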